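# Supersymmetric Kaluza–Klein reductions of general M-waves and gravitational instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reductions, by connected groups of any dimension, of half-BPS purely gravitational M-theory backgrounds: Ricci-flat pp-waves with arbitrary profile, and products of seven-dimensional Minkowski space with a gravitational instanton. We classify all supersymmetric reductions to ten dimensions and, in every lower dimension, all those without closed timelike curves. Chronology turns out to be rigid: a wave has a chronological reduction along its direction of propagation only if its profile is a non-negative constant plus a Newtonian potential. We also determine the fractions of supersymmetry that occur in each dimension.

## 1. Introduction and conclusions

In this paper we extend the classification of supersymmetric Kaluza–Klein reductions due to Figueroa-O'Farrill and Simón [1]. They considered one-parameter groups acting on three backgrounds: the M-wave, the M-wave delocalised along one direction, and the one-centre Kaluza–Klein monopole. As they recall, these belong to two families which locally exhaust the half-BPS purely gravitational backgrounds: the Ricci-flat pp-waves, and the products $\mathbb R^{1,6}\times N$ with $N$ hyperkähler.

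We treat both families. Our waves have an arbitrary profile, which may depend on light-cone time and may have positive sources. Our $N$ is any complete, simply connected, non-flat hyperkähler four-manifold whose connected isometry group is compact. The last condition holds whenever $N$ has square-integrable curvature or a non-zero intersection form.

A *reduction of rank $k\ge1$* is a $k$-dimensional Lie algebra $\mathfrak k$ of Killing vectors whose non-zero elements are everywhere spacelike. It is *supersymmetric* if it annihilates a non-zero parallel spinor, and $32\nu$ denotes the number of independent such spinors. We will see that the simply connected group $\Gamma$ of a supersymmetric reduction acts freely and properly, so that $M/\Gamma$ is a smooth lorentzian manifold of dimension $11-k$. The reduction is *chronological* if $M/\Gamma$ has no closed timelike curves.

One-parameter reductions of other backgrounds were classified in [2–4]. The closest work on causality is [5, 6]. Hubeny, Rangamani and Ross [5] determined which quotients of the maximally supersymmetric IIB plane wave are chronological. Maoz and Simón [6] gave a sufficient condition for closed timelike curves in quotients of pp-waves with a circle symmetry. Gödel-type reductions of waves appear in [7], and discrete groups of null rotations of flat space with several generators in [8, 9].

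Our results are as follows.

1. A supersymmetric reduction of a wave is either *transverse* or *longitudinal* (Theorem 1). We give normal forms for the transverse ones in every rank and for the longitudinal ones in rank one.
2. Transverse reductions are always causal. For longitudinal reductions of any rank we give a necessary and sufficient condition for chronology, and a normal form when it holds (Theorem 2). No symmetry or decay of the profile is assumed. In ten dimensions the chronological ones describe D0-branes in fluxbranes.
3. We classify the supersymmetric reductions of $\mathbb R^{1,6}\times N$ in every rank (Theorem 3), and those of rank one which degenerate at nuts, as the D6-brane does (Theorem 4).
4. We determine the possible values of $\nu$ in each rank (Table 2).

Even for the backgrounds of [1] the outcome differs from the lists given there. The M-wave has reductions with $\nu=\frac3{16}$. The monopole has further circle reductions, with $\nu=\frac14$ and $\nu=\frac3{16}$. One modulus of the delocalised wave is removed by a null rotation.

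We do not treat disconnected groups or waves with negative sources. Non-chronological reductions of rank at least two are characterised but not put in normal form.

Section 2 deals with waves and Section 3 with instantons. Appendix A counts spinor weights, and Appendix B proves the facts about hyperkähler manifolds that we need.

## 2. Kaluza–Klein reductions of waves

### 2.1 The geometry and its Killing vectors

Let $E=\mathbb R^n$, with $n=9$ for now, and
$$g=2\,du\,dv+H(u,x)\,du^2+|dx|^2,\qquad u,v\in\mathbb R,\quad x\in E. \tag{2.1}$$
The profile $H$ is a continuous function with values in $(-\infty,+\infty]$, not identically infinite for any $u$. Where it is finite, it is smooth and harmonic in $x$. The *sources* are the points where $H=+\infty$, and $M$ is their complement. This includes every smooth Ricci-flat pp-wave (2.1), as well as multi-centre, delocalised and moving M-waves.

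Write $B_r$ for the ball of radius $r$ about the origin and $\langle\cdot\rangle_B$ for the mean over a ball $B$. We use three standard facts [10].

- **(P1)** Each $H(u,\cdot)$ is superharmonic, hence locally integrable, and its sources form a closed polar set. Such a set has connected complement and zero $(n-1)$-dimensional Hausdorff measure.
- **(P2)** A *potential* is a function $P(x)=\int|x-y|^{2-n}d\mu(y)\not\equiv\infty$ with $\mu\geq0$. Its mean over the sphere $|x|=r$ is $\int\max(r,|y|)^{2-n}d\mu$, which tends to $0$ as $r\to\infty$. Hence $\langle P\rangle_{B_r}\to0$.
- **(P3)** A superharmonic function whose means over the $B_r$ are bounded below is the sum of a potential and a harmonic function.

If the wave is not flat, its parallel spinors are the 16 constant spinors annihilated by Clifford multiplication by $\partial_v$. Their Dirac currents are multiples of $\partial_v$, so a supersymmetric reduction commutes with $\partial_v$. Until the end of Section 2.3 we use only this property, and we allow flat profiles and any $n\ge3$.

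A Killing vector commuting with $\partial_v$ preserves $du$, so its $u$-component is a constant $b$. The $ij$-components of Killing's equation make its $x$-component a Euclidean motion $F(u)x+\Psi(u)$. The $ui$-components give $\dot F=0$ and determine the $v$-component. Thus (compare [11])
$$\xi=[b,F,\Psi,\varphi]:=b\,\partial_u+(Fx+\Psi(u))\cdot\partial_x+(\varphi(u)-\dot\Psi\cdot x)\,\partial_v,\qquad F\in\mathfrak{so}(E), \tag{2.2}$$
and the remaining equation is
$$\xi(H)=2\ddot\Psi\cdot x-2\dot\varphi. \tag{2.3}$$
By (2.3), $H$ stays finite along the flow, so $\xi$ is complete on $M$. Its norm is
$$\|\xi\|^2=b^2H+2b(\varphi-\dot\Psi\cdot x)+|Fx+\Psi|^2. \tag{2.4}$$
This extends to the sources, where it is $+\infty$ if $b\neq0$. As in [1], we require it to be positive there too.

The bracket $[\xi_1,\xi_2]$ has $b=0$ and
$$\begin{gathered}F=[F_2,F_1],\qquad \Psi=F_2\Psi_1-F_1\Psi_2+b_1\dot\Psi_2-b_2\dot\Psi_1,\\ \varphi=\dot\Psi_1\cdot\Psi_2-\Psi_1\cdot\dot\Psi_2+b_1\dot\varphi_2-b_2\dot\varphi_1.\end{gathered} \tag{2.5}$$
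The change of coordinates $x=x'+a(u)$, $v=v'-\dot a\cdot x'+s(u)$ preserves the form (2.1), leaves $b$ and $F$ alone, and gives
$$\begin{gathered}H'=H-2\ddot a\cdot x'+|\dot a|^2+2\dot s,\qquad \Psi'=\Psi+Fa-b\dot a,\\ \varphi'=\varphi-\dot\Psi\cdot a+\dot a\cdot\Psi'-b\dot s.\end{gathered} \tag{2.6}$$

### 2.2 Freely-acting spacelike isometries

Let $\mathfrak k$ be a reduction and let $\mathfrak k_0=\ker b$, which contains $[\mathfrak k,\mathfrak k]$. For each $u$, the map $\xi\mapsto(F_\xi x+\Psi_\xi(u))\cdot\partial_x$ is a homomorphism from $\mathfrak k_0$ to the Euclidean algebra. By (2.4) it sends non-zero elements to fields without zeros.

A Levi subalgebra of $\mathfrak k$ lies in $\mathfrak k_0$ and generates a compact group of Euclidean motions. Such a group has a fixed point, so the Levi subalgebra is zero. Hence $\mathfrak k$ is solvable and $F(\mathfrak k)$ is abelian.

Let $E_0$ be the common kernel of the $F_\xi$ and let $E_1=E_0^\perp$. Call $\xi$ *generic* if $F_\xi$ is invertible on $E_1$; this excludes only finitely many hyperplanes of $\mathfrak k$. The reduction is *transverse* if $b=0$ on $\mathfrak k$, and *longitudinal* otherwise.

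#### 2.2.1 Transverse reductions

Choose a generic $\zeta$ and use (2.6) to make $\Psi_\zeta$ take values in $E_0$. Put
$$\mathfrak a=\{\xi:\Psi_\xi\text{ is }E_0\text{-valued}\},\qquad \mathfrak n=\{\xi:F_\xi=0,\ \Psi_\xi\text{ is }E_1\text{-valued}\}.$$
Setting $x=0$ in (2.4) shows that $\Psi(u):\mathfrak k\to E$ is injective for every $u$.

By (2.5), $\Psi_{[\zeta,\xi]}=-F_\zeta\Psi_\xi$. So $\operatorname{ad}\zeta$ has kernel $\mathfrak a$ and image in $\mathfrak n$. Since $\mathfrak a\cap\mathfrak n=0$, counting dimensions gives $\mathfrak k=\mathfrak a\oplus\mathfrak n$ and $\mathfrak n=[\zeta,\mathfrak n]$. The last equality and $E_0\perp E_1$ give $\varphi=0$ on $\mathfrak n$.

The bracket of two elements of $\mathfrak a$, or of two elements of $\mathfrak n$, has $\Psi=0$ and therefore vanishes. Its $\varphi$-component then says that $\Psi^T\dot\Psi$ is symmetric.

We can also remove $\varphi$ on $\mathfrak a$. Restrict $\Psi$ and $\varphi$ to $\mathfrak a$, and solve the linear equation
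$$\dot a=\Psi(\Psi^T\Psi)^{-1}(\dot\Psi^Ta-\varphi),\qquad a(0)=0.$$
The solution lies in $E_0$. By (2.6) it sets $\varphi=0$ on all of $\mathfrak k$ and leaves $\Psi$ unchanged. Hence $\mathfrak k$ consists of the fields $[0,F_\xi,\Psi_\xi,0]$, where:

- **(T1)** $F$ vanishes on $\mathfrak n$ and maps $\mathfrak a$ into a Cartan subalgebra of $\mathfrak{so}(E)$;
- **(T2)** $\Psi(u)$ is injective, maps $\mathfrak a$ to $E_0$ and $\mathfrak n$ to $E_1$, and $\Psi^T\dot\Psi$ is symmetric;
- **(T3)** the space of curves $\{\Psi_\eta:\eta\in\mathfrak n\}$ is stable under $F(\mathfrak a)$.

Conversely, such data define a Lie algebra of everywhere spacelike fields. Indeed, for $\xi=\alpha+\eta$ with $\alpha\in\mathfrak a$ and $\eta\in\mathfrak n$, the $E_0$-component of $F_\xi x+\Psi_\xi$ is $\Psi_\alpha$. If $\alpha=0$, the whole vector is $\Psi_\eta$. The groups obtained are the flat groups of [12].

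Next we find the profiles. Put $W_u=\Psi(u)\mathfrak k$. Since $\Psi^T\ddot\Psi$ is symmetric, there is a unique symmetric matrix $S(u)$ with $S\Psi=\ddot\Psi$ whose quadratic form vanishes on $W_u^\perp$. The identity $F_\alpha\Psi=-\Psi\operatorname{ad}\alpha$ and uniqueness show that $S$ commutes with $F(\mathfrak k)$. So $x\cdot Sx$ solves (2.3), and the general profile is
$$H=x\cdot S(u)x+h(u,x),\qquad h\text{ invariant under }\mathfrak k,\qquad \Delta h=-2\operatorname{tr}S\text{ off the sources}. \tag{2.7}$$
For $k<n$ all data occur, because $h$ can be a $u$-dependent multiple of $\operatorname{dist}(x,W_u)^2$.

For each $u$, the group $\Gamma=\exp\mathfrak a\ltimes\exp\mathfrak n$ acts simply transitively on $W_u$, and the orthogonal projection $E\to W_u$ is equivariant. Hence $M$ is the product of $\Gamma$ and the slice $\{x\perp W_u\}$. In particular the action is free and proper.

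#### 2.2.2 Longitudinal reductions

Now $\mathfrak k=\mathbb R\xi\oplus\mathfrak k_0$, with $b_\xi=1$ and $\mathfrak k_0$ transverse or zero. Since $\xi$ translates $u$, the action is again free and proper, with slice $\{u=0,\ x\perp W_0\}$.

Solving $\dot a=Fa+\Psi$ and then for $s$ in (2.6), we arrange that
$$\xi=\partial_u+Fx\cdot\partial_x,\qquad H(u,x)=H_0(e^{-uF}x). \tag{2.8}$$
With $y=e^{-uF}x$, $A=Fy\cdot dy$ and $\Lambda=\|\xi\|^2=H_0(y)+|Fy|^2$, the metric becomes
$$g=\Lambda\,du^2+2\,du\,(dv+A)+|dy|^2.$$
The quotient by $\xi$ therefore has metric
$$|dy|^2-\Lambda^{-1}(dv+A)^2. \tag{2.9}$$

In summary, we have proved the following.

**Theorem 1.** *A reduction of a wave that commutes with $\partial_v$ acts freely and properly, and $F(\mathfrak k)$ is abelian. Up to the changes of coordinates (2.6):*

- *the transverse reductions are given by data (T1)–(T3) and a profile (2.7);*
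- *the longitudinal reductions of rank one are given by (2.8), with any $F$ and any profile $H_0$ such that $H_0+|Fy|^2>0$;*
- *the other longitudinal reductions are obtained by adjoining, to a transverse reduction $\mathfrak k_0$, a Killing vector (2.8) which normalises $\mathfrak k_0$ and whose component orthogonal to the $\mathfrak k_0$-orbits is spacelike.*

### 2.3 Absence of closed timelike curves

Timelike curves in $M$ project to timelike curves in $M/\Gamma$, and timelike curves in $M/\Gamma$ have timelike horizontal lifts. So a reduction is chronological exactly when no timelike curve joins two points of one orbit. This property passes to subalgebras.

In a transverse reduction $u$ descends to the quotient, with null gradient $\partial_v$. It is monotone on causal curves, so a closed causal curve would have to follow $\partial_v$. The $v$-lines of the slice do not close. Hence there are no closed causal curves.

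#### 2.3.1 Rank one

Suppose that (2.9) is chronological. For a path $\gamma$ in $E$ avoiding the sources, put
$$L(\gamma)=\int_\gamma\big(\sqrt\Lambda\,|dy|-A\big).$$
If $L(\gamma)<0$ for a loop, then $\kappa=\oint A\big/\oint\sqrt\Lambda\,|dy|>1$. The lift defined by $\dot v=\kappa\sqrt\Lambda\,|\dot y|-A(\dot y)$ is then closed and timelike. Hence $L\geq0$ on loops.

It follows that $f(y)=\inf L(\gamma)$, taken over paths from a base point to $y$, is finite. (This is the Mañé potential of weak KAM theory [13].) Comparison along short segments shows that $f$ is locally Lipschitz off the sources and that $|\nabla f+Fy|^2\le\Lambda$ almost everywhere. That is,
$$H_0\ge|\nabla f|^2+2Fy\cdot\nabla f. \tag{2.10}$$

By (P1), $\nabla f$ is locally square-integrable on all of $E$, and almost every line parallel to a coordinate axis misses the sources. So the bounded truncations of $f$ lie in $W^{1,2}_{\rm loc}(E)$.

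Let $B$ be a ball centred on $\ker F$. The field $Fy$ is divergence-free and tangent to $\partial B$, so $\int_BFy\cdot\nabla f=0$. This holds first for the truncations and then, by dominated convergence, for $f$. Thus
$$\langle H_0\rangle_B\ge\langle|\nabla f|^2\rangle_B\ge0. \tag{2.11}$$

By (P3), $H_0=P+\psi$ with $P$ a potential and $\psi$ harmonic. The means $\langle H_0\rangle_{B_r}$ are bounded for $r\geq1$, so by (2.11) the means of $|\nabla f|$ are bounded too. Now (2.10) gives
$$\psi\ge-P-2|Fy||\nabla f|,$$
so the negative part of $\psi$ has mean $O(r)$ over $B_r$. Since $\langle\psi\rangle_{B_r}=\psi(0)$, we get $\langle|\psi|\rangle_{B_r}=O(r)$. The derivative estimates for harmonic functions now show that $\psi=c+\ell\cdot y$ is affine.

The change (2.6) with $a=e^{uF}y_*$ and $s=0$ preserves (2.8) and replaces $\ell$ by $\ell-2F^2y_*$. We may therefore *recentre* so that $\ell\in\ker F$. Apply (2.11) in the new coordinates to the ball of radius $r$ centred at $-r\ell$. By (P2) it gives $c-r|\ell|^2+o(1)\ge0$ as $r\to\infty$. Hence $\ell=0$ and $c\ge0$, so
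$$H_0=c+P,\qquad c\ge0. \tag{2.12}$$
A potential is either zero or everywhere positive, and $\Lambda(0)>0$. Therefore $H>0$ everywhere.

#### 2.3.2 Arbitrary rank

Let $\mathfrak k$ be longitudinal, and assume only that its one-dimensional subalgebras are chronological. Choose a generic $\xi$ with $b_\xi=1$, and coordinates in which (2.8) and (2.12) hold. Then $H=c+P$, with $P(u,\cdot)$ a potential for each $u$.

Let $\eta\in\mathfrak k_0$, and let $\phi_t$ be the Euclidean motions it induces for a fixed $u$. Integrating (2.3) shows that $P\circ\phi_t-P$ is affine in $x$. By (P2) the mean of its absolute value over $B_r$ tends to zero, so it vanishes. Thus $\eta$ preserves $H$, and $\ddot\Psi_\eta=\dot\varphi_\eta=0$. That is,
$$\eta=[0,F_\eta,p_\eta+uq_\eta,\varphi_\eta]$$
with constant $p_\eta$, $q_\eta$ and $\varphi_\eta$.

On the finite-dimensional space of all fields of this form, $\operatorname{ad}\partial_u$ is nilpotent and $\operatorname{ad}(Fx\cdot\partial_x)$ is semisimple, and they commute. They are therefore the Jordan components of $\operatorname{ad}\xi$, and each preserves $\mathfrak k_0$.

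Split $\mathfrak k_0=\mathfrak a_0\oplus\mathfrak n$ into the kernel and image of the semisimple component. By (2.5), $p$ and $q$ are $E_0$-valued on $\mathfrak a_0$. On $\mathfrak n$ they are $E_1$-valued, and $F_\eta$ and $\varphi_\eta$ vanish. For $\eta$ in either summand $F_\eta q_\eta=0$, so
$$[[\partial_u,\eta],\eta]=-|q_\eta|^2\,\partial_v\in\mathfrak k_0.$$
Since $\partial_v$ is null, $q_\eta=0$.

The map $p$ is injective on $\mathfrak k_0$. So there is a vector $w=p_\beta$, with $\beta\in\mathfrak a_0$, such that $w\cdot p_\alpha=-\varphi_\alpha$ for all $\alpha\in\mathfrak a_0$. Apply (2.6) with $a=uw$ and $s=-|w|^2u$. This sets $\varphi=0$ on $\mathfrak k$, turns $\xi$ into $[1,F,-w,0]$, and replaces $c$ by $c-|w|^2$.

Now $\xi+\beta$ has the form (2.8). Applying (2.11) to it shows that $c-|w|^2\geq0$, and $H>0$ follows as before. Put $\mathfrak a=\mathbb R(\xi+\beta)\oplus\mathfrak a_0$.

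Conversely, suppose that $H>0$ and that $\mathfrak k$ preserves $v$. Then $g^{-1}(dv,dv)=-H<0$, so $v$ descends to a time function on the quotient. We have proved the following.

**Theorem 2.** *Transverse reductions have no closed causal curves. A longitudinal reduction is chronological if and only if there are coordinates (2.1) in which both of the following hold.*

1. *$H=c+P>0$, where $c\ge0$ is a constant and $P(u,\cdot)$ is a potential for each $u$.*
2. *$\mathfrak k=\mathfrak a\oplus\mathfrak n$ consists of fields $b_\xi\partial_u+(F_\xi x+p_\xi)\cdot\partial_x$ preserving $H$, with $p_\xi$ constant. The map $(b,p)$ is injective, $b$ and $F$ vanish on $\mathfrak n$, $p(\mathfrak a)\subset E_0$, and $p(\mathfrak n)$ is an $F(\mathfrak a)$-stable subspace of $E_1$.*

*In that case the quotient is stably causal.*

By (2.4), any Lie algebra of fields satisfying these conditions is a reduction.

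### 2.4 Supersymmetry

Return to non-flat waves with $n=9$. On parallel spinors, the Lie derivative along $\xi$ is the spin action of $\nabla\xi$. This endomorphism annihilates $\partial_v$, and it equals $F_\xi$ up to null rotations, which act trivially on these spinors.

Write $F=\theta_1R_{12}+\dots+\theta_4R_{78}$, where $R_{ij}$ generates rotations of the $ij$-plane and the $\theta_i$ are linear forms on $\mathfrak k$. Then $32\nu$ is the number of sign choices for which $\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4$ vanishes on $\mathfrak k$. It suffices to test one element of $\mathfrak k$ outside finitely many hyperplanes. Appendix A gives Table 1.

| Angles, up to order and sign | $\nu$ |
|---|---|
| all zero | $1/2$ |
| $\theta_1=\theta_2>0$, $\theta_3=\theta_4=0$ | $1/4$ |
| $\theta_1=\theta_2=\theta_3=\theta_4>0$ | $3/16$ |
| $\theta_1=\theta_2+\theta_3$, with $\theta_2,\theta_3>0$, $\theta_4=0$ | $1/8$ |
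| $\theta_1=\theta_2>\theta_3=\theta_4>0$ | $1/8$ |
| all positive, and exactly one pair of opposite signed sums vanishes | $1/16$ |

*Table 1. The supersymmetric rotations.*

The third row is absent from the tables of [1]. The same weight count underlies the six supersymmetries of the Hopf reduction of $AdS_4\times S^7$ [14].

We now determine the fractions realised by chronological reductions of each rank.

**Ranks $k\le7$.** Any $F\in\mathfrak{so}(9)$ has a stable subspace $W$ of dimension $k-1$. Take $H=\operatorname{dist}(x,W)^{k-8}$, and let $\mathfrak k$ be spanned by $\partial_u+Fx\cdot\partial_x$ and the translations along $W$. This realises every row of Table 1.

**No longitudinal reductions with $k\ge8$.** The measure $\mu$ of $P(0,\cdot)$ is non-zero, because the wave is not flat. It is invariant under a group of motions acting transitively on a $(k-1)$-plane, so $\mu(B_r)\ge Cr^{k-1}$ for large $r$, with $C>0$. But (P2) gives $r^{-7}\mu(B_r)\to0$. Hence $k\le7$.

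**No transverse reductions with $k\ge9$.** By (T2), $k\le9$. If $k=9$, then $h$ in (2.7) depends only on $u$, so $\operatorname{tr}S=0$. The symmetric matrix $T=\dot\Psi\Psi^{-1}$ satisfies $\dot T+T^2=S$, whence
$$\tfrac{d}{du}\operatorname{tr}T=-\operatorname{tr}T^2\le-\tfrac19(\operatorname{tr}T)^2.$$
A solution defined for all $u$ must have $\operatorname{tr}T=0$. Then $T=0$ and $S=0$, so the wave is flat.

**Rank $k=8$.** The dimension of $\mathfrak n$ is even. If $F\ne0$, then $\dim E_0\ge\dim\mathfrak a\ge2$, so one angle vanishes and $\nu\in\{\frac12,\frac14,\frac18\}$. All three values occur for $H=x_1^2-x_9^2$. Take the generators $[0,0,e_1\cosh u,0]$ and $\partial_2+Fx\cdot\partial_x$, together with $\partial_3,\dots,\partial_8$, where $F$ acts on $x_3,\dots,x_8$.

### 2.5 Explicit reductions

By (2.9), a longitudinal reduction of rank one gives the IIA background
$$g_{10}=\Lambda^{1/2}|dy|^2-\Lambda^{-1/2}(dv+A)^2,\qquad C_1=\Lambda^{-1}(dv+A),\qquad \Phi=\tfrac34\log\Lambda.$$
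It is chronological exactly when, for some choice of origin, $\Lambda=c+P+|Fy|^2$ with $c\geq0$. This describes D0-branes with density $\mu$ in a fluxbrane. For instance, adding any non-zero harmonic quadratic form to such a $\Lambda$, while keeping it positive, creates closed timelike curves.

As an example, take the M-wave delocalised along $\mathbb R^j$, with $0\le j\le6$. Here $H=Qr^{j-7}$, where $r$ is the distance from $\mathbb R^j$. The first step of Section 2.3.2 shows that the Killing vectors (2.2) have $F\in\mathfrak{so}(j)\oplus\mathfrak{so}(9-j)$, $\Psi=p+uq\in\mathbb R^j$ and $\varphi$ constant.

The changes (2.6) with $a\in\mathbb R^j$ affine in $u$ and $2\dot s=-|\dot a|^2$ are isometries. They put $p$ and $q$ in $\ker F$, and they remove $p$ if $b\neq0$, or $\varphi$ if $b=0$ and $p\ne0$. Imposing positivity of (2.4) and shifting $u$ leaves two families.

- **Transverse:** $\xi=\partial_1+\beta(u\partial_2-x_2\partial_v)+Fx\cdot\partial_x$. Here $e_1\in\mathbb R^j\cap\ker F$, and also $e_2\in\mathbb R^j\cap\ker F$ if $\beta\ne0$.
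- **Longitudinal:** $\xi=\partial_u+\frac c2\partial_v+Fx\cdot\partial_x$, with $c+Qr^{j-7}+m^2r^2>0$ for all $r>0$. Here $m$ is the least singular value of $F$ on $\mathbb R^{9-j}$.

The second family is chronological exactly when $c\ge0$. For $j=1$ we recover the window of negative $c$ found in [1], and all of it violates chronology, in agreement with [6]. The extra translation parameter appearing in [1] for $j=1$ has been removed by the null rotation along the delocalised direction.

## 3. Kaluza–Klein reductions of gravitational instantons

### 3.1 The geometry

Let $M=\mathbb R^{1,6}\times N$, with $N$ as in the introduction. There is no parallel vector on $N$, since the complex structures would produce four of them and make $N$ flat. A Killing vector of $M$ preserves the space of parallel vectors, and hence both product foliations. So it splits as $\xi=\bar\xi+X$, with $\bar\xi$ in the Poincaré algebra and $X$ a Killing vector of $N$.

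Appendix B shows that every such $X$ has a zero. Fix a Cartan subalgebra $\mathfrak t_N$ of the isometry algebra of $N$. It acts faithfully on the tangent space at a zero of a generic element, so $\dim\mathfrak t_N\le2$.

Elements of $\mathfrak t_N$ rotate the sphere of complex structures about a common axis, with an angular velocity $\omega(X)$ that is linear in $X$. They act on the two parallel spinors of $N$ with weights $\pm\frac12\omega(X)$. We call $N$ *rotating* if $\omega\neq0$ on $\mathfrak t_N$. Taub–NUT and Eguchi–Hanson are examples.

### 3.2 Freely-acting spacelike isometries

Let $\mathfrak k$ be a supersymmetric reduction. Evaluating $\|\xi\|^2$ at a zero of $X$ shows that $\bar\xi$ is everywhere spacelike whenever $\xi\ne0$. So $\mathfrak k$ projects isomorphically onto a reduction $\bar{\mathfrak k}$ of $\mathbb R^{1,6}$. It is the graph of a homomorphism $\rho$ from $\bar{\mathfrak k}$ to the isometry algebra of $N$.

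The Dirac current $K$ of an invariant spinor is a causal translation commuting with $\bar{\mathfrak k}$. Suppose first that $K$ is timelike, say $K=\partial_t$. The Levi argument of Section 2.2 shows that the rotation parts of $\bar{\mathfrak k}$ commute. If they had no common fixed spatial vector, a generic element would be proportional to $\partial_t$ at some point, which is impossible. So they fix a unit vector $e$, and $\bar{\mathfrak k}$ commutes with the null translation $\partial_t+e$.

In all cases, therefore, Sections 2.2 and 2.3 apply with $n=5$ and $H=0$.

If $\bar{\mathfrak k}$ is transverse, (2.3) gives $\Psi=p+uq$ and $\varphi$ constant. Both changes of coordinates in Section 2.2.1 can then be taken with $a$ affine in $u$; for the second, take $a=uw$ with $w\in E_0$ and $w\cdot p_\alpha=-\varphi_\alpha$. With $2\dot s=-|\dot a|^2$ they are Poincaré transformations.

If $\bar{\mathfrak k}$ is longitudinal, put any element with $b=1$ in the form (2.8). By (2.6), $H_0=c+\ell\cdot y$ is affine. Positivity of $\Lambda$ forces $\ell\perp\ker F$, so after recentring $H_0$ is a positive constant. Thus every one-dimensional subalgebra is chronological, and Section 2.3.2 applies with $P=0$. In the resulting coordinates, $\bar{\mathfrak k}$ acts by rigid motions of the spacelike hyperplanes $v=\text{const}$.

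In either case $\mathfrak k$ is solvable with $[\mathfrak k,\mathfrak k]=\mathfrak n$. The image of $\rho$ is a solvable subalgebra of a compact algebra, hence abelian, and we may conjugate it into $\mathfrak t_N$.

Freeness and properness pass from $\mathbb R^{1,6}$ to $M$. So does the absence of closed causal curves in the quotient, because causal curves of $M$ project to causal curves of $\mathbb R^{1,6}$. This proves the following.

**Theorem 3.** *Up to isometry, a supersymmetric reduction of $\mathbb R^{1,6}\times N$ is the graph of a linear map $\rho:\mathfrak a\oplus\mathfrak n\to\mathfrak t_N$ vanishing on $\mathfrak n$, over one of the following algebras.*

- ***Fluxbrane type.*** *The fields $(F_\xi x+p_\xi)\cdot\partial_x$ on a spacelike hyperplane $\mathbb E^6$, with data (T1)–(T3) for $E=\mathbb E^6$ and constant $\Psi=p$.*
- ***Nullbrane type.*** *The fields $[0,F_\xi,p_\xi+uq_\xi,0]$, with data (T1)–(T3) for $E=\mathbb R^5$ and $q\neq0$.*

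*Conversely, every such graph is a reduction. It acts freely and properly, and the quotient has no closed causal curves.*

For rank one the two Minkowski types are those of [2], and discrete analogues of the second appear in [8, 9].

### 3.3 Supersymmetry

A rotation of $\mathbb E^6$ with angles $\theta_1,\theta_2,\theta_3$, combined with $X\in\mathfrak t_N$, acts on the 16 parallel spinors with weights
$$\tfrac12(\pm\theta_1\pm\theta_2\pm\theta_3\pm\omega(X)).$$
In Theorem 3 at most two angles are non-zero. Let $\sigma$ be the number of sign choices for which $\pm\theta_1\pm\theta_2\pm\omega\circ\rho$ vanishes on $\mathfrak a$. For fluxbrane type, $32\nu=2\sigma$.

For nullbrane type, the null rotation in an element of $\mathfrak a$ or of $\mathfrak n$ commutes with that element's rotation part. By the Jordan decomposition, an invariant spinor is annihilated by both. Since $q\ne0$, it is annihilated by Clifford multiplication by $\partial_v$, which removes one doubling. So $32\nu=\sigma$.

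The non-zero values of $\sigma$ are:

- $8$, if all three forms vanish;
- $4$, if exactly one vanishes and the other two agree up to sign;
- $2$, if none vanishes and a signed sum does.

Clearly $k\le6$. For any such $k$, take $\partial_6+Fx\cdot\partial_x+X$ with $F\in\mathfrak{so}(5)$, together with the translations along an $F$-stable subspace of $\mathbb R^5$ of dimension $k-1$. This realises $\nu=\frac12$ and $\frac14$, and also $\nu=\frac18$ if $N$ is rotating. Fluxbrane type gives no other values.

Nullbrane type adds a value only if $\sigma=2$, or if $\sigma=4$ and $N$ is not rotating. In both cases $\theta_1$ and $\theta_2$ are non-zero, so $\dim E_0=\dim\mathfrak a=1$.

Let $V$ be $\mathfrak a$ or $\mathfrak n$, and suppose that $q(V)\subset p(V)$. By (T2), $p^{-1}q$ is self-adjoint on $V$ with respect to $p^Tp$, and it has no non-zero real eigenvalue. So $q=0$ on $V$. This applies to $\mathfrak a$, and it would apply to $\mathfrak n$ if $\dim\mathfrak n$ were $0$ or $4$. Since $q\neq0$, we must have $\dim\mathfrak n=2$ and $k=3$.

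Both values occur for the algebra spanned by
$$\partial_5+R_{12}+R_{34}+X,\qquad \partial_1+u\partial_3-x_3\partial_v,\qquad \partial_2+u\partial_4-x_4\partial_v.$$
It has $\nu=\frac18$ if $\omega(X)=0$, and $\nu=\frac1{16}$ if $\omega(X)=2$. Together with Section 2.4, this gives Table 2.

| Background | Rank $k$ | Values of $\nu$ |
|---|---|---|
| non-flat waves | $1\le k\le7$ | $\frac12,\frac14,\frac3{16},\frac18,\frac1{16}$ |
| non-flat waves | $8$ | $\frac12,\frac14,\frac18$ |
| $N$ not rotating | $1,2,4,5,6$ | $\frac12,\frac14$ |
| $N$ not rotating | $3$ | $\frac12,\frac14,\frac18$ |
| $N$ rotating | $1,2,4,5,6$ | $\frac12,\frac14,\frac18$ |
| $N$ rotating | $3$ | $\frac12,\frac14,\frac18,\frac1{16}$ |

*Table 2. Fractions preserved by chronological supersymmetric reductions. No other rank occurs. For waves the profile is allowed to vary, while the other rows hold for each $N$.*

### 3.4 Reductions with nuts

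To include D6-branes, [1] allows the Killing vector to degenerate at the nut. Accordingly, let $Z\subset N$ be discrete. Suppose that a supersymmetric $\xi=\bar\xi+X$ is spacelike on $\mathbb R^{1,6}\times(N\setminus Z)$ and generates a free and proper action there, but is not spacelike on all of $M$.

Since $X$ has a zero, continuity gives $\|\bar\xi\|^2\ge0$, and equality holds somewhere. Hence $X$ has no zeros outside $Z$. Its flow preserves the discrete set $Z$, so it vanishes exactly on $Z$.

We claim that $\bar\xi$ is a translation $\tau$ plus a commuting rotation. This is immediate if $K$ is timelike. If $K=\partial_v$ and $b\ne0$, it follows by recentring as in Section 3.2. If $K=\partial_v$ and $b=0$, we may take $\Psi=p+uq\in\ker F$, and this vanishes for some $u$. The claim follows if $q=0$.

If instead $q\ne0$, then $\bar\xi$ has both a zero and unbounded orbits. So $\xi$ has a relatively compact orbit away from the nuts, although its flow is not periodic. This contradicts properness, and the claim is proved.

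The translation $\tau$ must be null or zero. If it is null, the action is free and proper. If it is zero, all orbits are relatively compact, so the group is a circle. Normalise its period to $2\pi$. The angles $\theta_i$ are then integers, and the action is free exactly when the circle generated by $X$, with this period, acts freely on $N\setminus Z$. In that case the two weights at each nut are $\pm1$, so $|\omega(X)|$ is $0$ or $2$.

If $\omega(X)=0$, the action on $N$ is triholomorphic. A complete hyperkähler four-manifold with an effective tri-Hamiltonian circle action is of Gibbons–Hawking form, with finitely or infinitely many centres [15, Theorem 3.1].

If $|\omega(X)|=2$, Appendix B shows that there is exactly one nut. When $N$ has finite topological type, this gives $\chi(N)=1$, because the complement of the nut is a circle bundle.

A non-compact $N$ with square-integrable curvature is of type ALE, ALF, ALG, ALG\*, ALH or ALH\* [16]. By [17], it is then a resolved Kleinian singularity, a multi-Taub–NUT space, a dihedral ALF space, or the complement of a fibre in a rational elliptic surface. Among these, $\chi=1$ only for Taub–NUT and for the Atiyah–Hitchin manifold, and the latter is not simply connected.

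**Theorem 4.** *The supersymmetric reductions of rank one that degenerate at nuts are those members of the following families whose angles $(\theta_1,\theta_2,\theta_3,\omega(X))$ appear in Table 1.*

1. *A null translation, plus a commuting rotation, plus any $X$ with only isolated zeros.*
2. *Any rotation with integer angles, plus the generator of the fibre rotation of a Gibbons–Hawking space.*
3. *Any rotation with integer angles, plus an $X$ with $|\omega(X)|=2$ generating a circle action that is free away from a single nut. If the curvature is square-integrable, this occurs only for Taub–NUT.*

In the circle cases the flow for time $2\pi$ acts on spinors by a sign. It fixes the invariant spinor, so the sign is $+1$ and the quotient is spin.

In [1] the integers $\theta_i$ are required not all to be even. This is unnecessary, since $X$ alone already has least period $2\pi$. On Taub–NUT, the third family therefore also contains $\theta=(2,0,0)$, with $\nu=\frac14$, and $\theta=(2,2,2)$, with $\nu=\frac3{16}$.

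### 3.5 Explicit reductions

In rank one, Theorem 3 gives $\xi=\partial_z+\lambda+X$. Here $\lambda$ is a rotation of $\mathbb R^{1,5}$, possibly plus a commuting null rotation. On the slice $z=0$ the IIA background is
$$g_{10}=\Lambda^{1/2}\big(ds^2(\mathbb R^{1,5})+g_N\big)-\Lambda^{3/2}C_1^2,\qquad C_1=\Lambda^{-1}(\lambda^\flat+X^\flat),\qquad\Phi=\tfrac34\log\Lambda,$$
with $\Lambda=1+\|\lambda\|^2+\|X\|^2$.

## Appendix A. Group theory and spinors

We count the solutions of $\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4=0$ with all $\theta_i\ge0$. Each vanishing angle doubles the count. One positive angle admits no solution. Two admit two solutions if they are equal, and none otherwise. Three admit two solutions if one is the sum of the others, and none otherwise. This gives the counts $16$, $8$ and $4$ in the rows of Table 1 with a vanishing angle.

If all angles are positive, a pair of opposite solutions is a splitting of the angles into two groups with equal sums. A splitting into one and three excludes every other splitting. Of the three splittings into two and two, two hold exactly when the angles are equal in pairs, and all three hold exactly when all the angles are equal. The counts are $2$, $4$ and $6$.

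## Appendix B. Killing vectors on hyperkähler four-manifolds

Throughout, $N$ is complete, simply connected, hyperkähler and non-flat.

### B.1 Compactness of the isometry group

It suffices to show that the connected isometry group has a bounded orbit. If the curvature is square-integrable, $|\mathrm{Riem}|^2\,\mathrm{dvol}$ is a finite, non-zero, invariant measure. An unbounded orbit would give infinitely many disjoint balls of equal positive measure, which is impossible.

If two compact cycles have non-zero intersection number, every isometry connected to the identity moves the first to a cycle that meets the second. Again the orbits are bounded.

### B.2 Existence of zeros

We have $H^1(N;\mathbb R)=0$, and also $H^3(N;\mathbb R)=0$. For compact $N$ the latter is Poincaré duality. Otherwise $N$ has one end, by the Cheeger–Gromoll splitting theorem, so $H^1_c(N;\mathbb R)=0$ and duality applies again.

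Suppose that the connected isometry group is compact and that a Killing vector $X$ has no zeros. The following is the Gysin sequence written out. The form $\vartheta=X^\flat/\|X\|^2$ satisfies $\iota_X\vartheta=1$ and $\iota_Xd\vartheta=0$. Hence $d\vartheta\wedge d\vartheta=0$, and so $\vartheta\wedge d\vartheta=d\beta$ for some two-form $\beta$.

Averaging over the closure of the flow, we may assume that $\mathcal L_X\beta=0$. Contracting with $X$ gives $d\vartheta=-d\iota_X\beta$. So $\vartheta+\iota_X\beta=df$ for some function $f$, and $X(f)=1$. This is impossible, because the orbits of $X$ are relatively compact.

### B.3 Uniqueness of a rotating nut

Let $X$ generate a circle action that is free away from isolated nuts, with $|\omega(X)|=2$. Then $N$ is non-compact, since Killing vectors of compact Ricci-flat manifolds are parallel. After a change of sign, both weights at every nut are $+1$ in the complex structure fixed by $X$.

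Suppose that there are two nuts. Join them by an embedded arc in the orbit space that avoids the other nuts and is radial near its ends. Its preimage is a smooth invariant two-sphere. At each pole, the product of the tangent and normal weights is $+1$ in the complex orientation. So the normal bundle has the same weights as the tangent bundle, and its Euler number is $2$. The Thom form $\gamma$ of the sphere is therefore closed and compactly supported, with $\int\gamma\wedge\gamma=2$.

Let $\gamma_0$ be the $L^2$-harmonic part of $\gamma$. The difference $\gamma-\gamma_0$ is an $L^2$-limit of differentials of compactly supported forms, so $\int\gamma_0\wedge\gamma_0=2$.

The self-dual part of $\gamma_0$ is a combination of the three parallel Kähler forms, and its coefficients are square-integrable harmonic functions. These vanish on a complete non-compact manifold of non-negative Ricci curvature [18]. So $\gamma_0$ is anti-self-dual and $\int\gamma_0\wedge\gamma_0\le0$, a contradiction.
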